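# Spectrum at infinity of polynomial maps and weighted homogeneity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f$ be a polynomial on $\mathbb C^n$ whose zero fiber has an isolated singular point of log canonical threshold $c<1$. We prove that $f$ becomes weighted homogeneous after a polynomial automorphism of $\mathbb C^n$ if and only if its spectrum at infinity begins with the term $t^c$. No tameness or non-degeneracy is assumed. The result extends to a class of non-isolated singularities.

## 1. Introduction

The purpose of this paper is to read the algebraic form of a polynomial from its monodromy at infinity. Matsui–Takeuchi [MT] computed the Jordan normal form of this monodromy, and the associated spectrum, from the Newton polyhedron of a convenient non-degenerate polynomial. Their formulas closely parallel the local ones, and for weighted homogeneous polynomials the local and global invariants coincide. We prove a converse for arbitrary polynomials: agreement of the first terms of the two spectra already forces weighted homogeneity, provided the common exponent is less than $1$.

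We begin with the definitions. Let $f\colon\mathbb C^n\to\mathbb C$ be a non-constant polynomial, $n\ge2$. Let $B_f$ be its bifurcation set, and put $X=f^{-1}(0)$ and $X_R=f^{-1}(R)$ for $R\gg0$. The space $H^{n-1}(X_R;\mathbb C)$ carries the limit mixed Hodge structure at infinity [SZ]. It also splits into generalized eigenspaces of the local system monodromy along a large counter-clockwise circle. The *spectrum at infinity* of $f$ is
$$
\mathrm{sp}^\infty_f(t)=\sum_{\alpha\in\mathbb Q}\nu_\alpha t^\alpha,\qquad 
\nu_\alpha=\dim \mathrm{Gr}_F^{\lfloor n-\alpha\rfloor}H^{n-1}(X_R;\mathbb C)_{\exp(-2\pi i\alpha)}.
$$
For tame polynomials this is the series studied in [Sab] and [MT].

Let $\mathrm{lct}_q(f)$ denote the log canonical threshold of $f$ at $q\in X$. We call $p\in X$ an *isolated log canonical center* of $f$ if
$$
\mathrm{lct}_p(f)<\mathrm{lct}_q(f)\quad\text{for all } q\in X\setminus\{p\}\text{ near }p .
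$$
Then $c=\mathrm{lct}_p(f)$ is less than $1$. An isolated singular point satisfies this condition exactly when $c<1$, for example when its multiplicity exceeds $n$. In that case its local spectrum is $t^c+(\text{higher terms})$; see [K, Section 9]. Many non-isolated singularities also satisfy the condition, such as the union of $d>n$ general hyperplanes through $p$.

We say that $f$ is *globally weighted homogeneous at $p$* if there are polynomials $y_1,\dots,y_n$ vanishing at $p$ such that $\mathbb C[x_1,\dots,x_n]=\mathbb C[y_1,\dots,y_n]$ and $f$ is weighted homogeneous in the $y_i$ with positive weights. Our main result is the following.

**Theorem 1.1.** *Let $p$ be an isolated log canonical center of $f$ and $c=\mathrm{lct}_p(f)$. Then $\mathrm{sp}_f^\infty(t)$ has a term of exponent at most $c$. Moreover,*
$$
\mathrm{sp}^\infty_f(t)=t^c+(\text{higher terms})
$$
*if and only if $f$ is globally weighted homogeneous at $p$.*

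The first assertion is a semicontinuity statement of the type proved by Varchenko [V] and Steenbrink [St], and by Némethi–Sabbah [NS] for tame functions. The point of the theorem is the case of equality. It is a global counterpart of K. Saito's characterization of weighted homogeneous germs [Sai], with a polynomial automorphism in place of a local change of coordinates. Example 5.3 shows that the analogous statement fails for rational singularities.

In terms of the Newton polyhedron at infinity $\Gamma_\infty(f)$, the convex hull of $\{0\}\cup\operatorname{supp}f$, we obtain the next result. Here $f$ may be degenerate and non-convenient, and $p$ need not be the origin.

**Theorem 1.2.** *In the situation of Theorem 1.1, the polytope $c\,\Gamma_\infty(f)$ meets $\mathbb Z_{>0}^n$. Suppose that it does so in only one point, and that $\alpha\Gamma_\infty(f)\cap\mathbb Z^n_{>0}=\emptyset$ for $0<\alpha<c$. Then $f$ is globally weighted homogeneous at $p$.*

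The closest earlier results of this kind are those of Ein–Mustață [EM] and de Fernex–Ein–Mustață [dFEM]. They bound the threshold from below in terms of the degree and show that equality characterizes cones. In Theorem 1.1 the degree is replaced by an invariant of polynomial automorphisms, so the homogeneous coordinates have to be constructed. For a different, analytic notion of threshold at infinity, see [BR].

The proof also has topological by-products.

**Corollary 1.3.** *Let $p$ be an isolated log canonical center of $f$. Each of the following conditions holds if and only if $f$ is globally weighted homogeneous at $p$:*

1. *$B_f=\{0\}$;*
2. *$H^{n-1}(X;\mathbb C)=0$;*
3. *(when $p$ is an isolated singular point) $\dim H^{n-1}(X_R;\mathbb C)$ equals the Milnor number $\mu_p$.*

For $n=2$, compare the Lin–Zaidenberg theorem [LZ] and Bodin's classification [Bo]. Zaidenberg [Z] conjectured weighted homogeneity for irreducible contractible hypersurfaces with an isolated singular point. In Corollary 1.3 the hypersurface may be reducible or non-reduced, and its singular locus may have any dimension. The corollary says nothing about points of threshold $1$. For those we prove only an intrinsic statement in the non-rational case (Theorem 5.4).

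The idea of the proof is as follows. On a compactified cyclic covering of $\mathbb C^n\setminus X$ we construct a holomorphic $(n-1)$-form $\eta$ with prescribed restrictions to the boundary. Dividing $\eta$ by $dx/f^c$ gives a polynomial vector field. The positivity of $\eta\wedge\bar\eta$ shows that this field is locally finite, and it turns out to be an Euler field. Cyclic coverings are used here as in [V] and [EV]. That flatness in a direct image bundle can produce a holomorphic vector field is known in another setting from Berndtsson's work [Be].

Section 2 collects what we need on holomorphic $(n-1)$-forms. Section 3 describes the beginning of the spectrum at infinity by logarithmic forms. Section 4 gives a criterion for the existence of an Euler field. Section 5 verifies this criterion and proves the results above.

## 2. Preliminaries on holomorphic forms and residues

In this section $M$ is a smooth connected projective variety of dimension $n$, and $\omega_M=\Omega^n_M$. By an snc divisor we mean a reduced, possibly empty, simple normal crossing divisor. The notation $G\subset Z$ means that $G$ is an irreducible component of the divisor $Z$.

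For $\eta\in H^0(M,\Omega_M^{n-1})$ and a prime divisor $G$, let $\eta|_G$ be the pull-back of $\eta$ to the smooth part of $G$, and set
$$
\|\eta\|_G^2=i^{(n-1)^2}\int_G\eta\wedge\bar\eta .
$$
This number is non-negative and vanishes only if $\eta|_G=0$. The form $\eta$ is closed, and principal divisors are homologous to zero. Hence every non-zero rational function $g$ on $M$ satisfies
$$
\sum_G \mathrm{ord}_G(g)\,\|\eta\|^2_G=0, \tag{2.1}
$$
where $G$ runs over all prime divisors of $M$.

**Lemma 2.1.** *Let $Z$ be an snc divisor with $\eta|_G=0$ for all $G\subset Z$. Then $\bar\eta$ is cohomologous on $M$ to a smooth closed form with compact support in $M\setminus Z$.*

*Proof.* The form $\eta$ is a closed section of the complex $\Omega_M^\bullet(\log Z)(-Z)$, which resolves the extension by zero of $\mathbb C_{M\setminus Z}$. So its class comes from $H_c^{n-1}(M\setminus Z;\mathbb C)$. Now take complex conjugates. ∎

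We normalize residues by $\mathrm{Res}_{\{z=0\}}(\frac{dz}z\wedge\beta)=\beta|_{\{z=0\}}$.

**Lemma 2.2.** *Let $S$ and $Z$ be snc divisors without common components. Let $\omega$ be a rational $n$-form with at most simple poles along $S$, arbitrary poles along $Z$, and no other poles. Assume that $\mathrm{Res}_E\,\omega$ is holomorphic on $E$ for every $E\subset S$. If $\eta|_G=0$ for all $G\subset Z$, then*
$$
\sum_{E\subset S}\int_E\mathrm{Res}_E\,\omega\wedge\bar\eta=0 .
$$

*Proof.* Work near a point of $M\setminus Z$. Take local equations $z_E$ of the components of $S$ and holomorphic extensions $\beta_E$ of the residues. Then $\omega-\sum_E\frac{dz_E}{z_E}\wedge\beta_E$ is holomorphic. Therefore
$$
d\omega=2\pi i\sum_E[E]\wedge\mathrm{Res}_E\,\omega
$$
as currents on $M\setminus Z$. Evaluating on the closed form $\varphi$ given by Lemma 2.1, we get $\sum_E\int_E\mathrm{Res}_E\,\omega\wedge\varphi=0$. Each residue is a closed form on the compact manifold $E$, so we may replace $\varphi$ by $\bar\eta$. ∎

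For an snc divisor $Z$ put $\omega_Z=\omega_M(Z)/\omega_M$, and let $\mathrm{Res}\colon H^0(\omega_M(Z))\to H^0(\omega_Z)$ be the natural map. A section of $\omega_Z$ is determined by its values at the generic points of $Z$. If $Z'\le Z$, then $\omega_{Z'}\subset\omega_Z$ by extension by zero. In particular $\bigoplus_{G\subset Z}H^0(G,\omega_G)\subset H^0(\omega_Z)$.

Given positive numbers $m_G$, define
$$
r\colon H^0(M,\Omega^{n-1}_M)\to H^0(\omega_Z),\qquad r(\eta)=\sum_{G\subset Z}m_G\,\eta|_G .
$$
Unless we say otherwise, all $m_G$ equal $1$. The next statement is close in spirit to [D2, 8.2.7].

**Proposition 2.3.** *We have $H^0(\omega_Z)=\operatorname{Im}(\mathrm{Res})\oplus\operatorname{Im}(r)$.*

*Proof.* If $\mathrm{Res}\,\omega=r(\eta)$, Lemma 2.2 gives $\sum m_G\|\eta\|_G^2=0$. So the two images meet only in $0$.

The image of $\mathrm{Res}$ is the kernel of the connecting map $\partial\colon H^0(\omega_Z)\to H^1(\omega_M)$. It remains to show that $\operatorname{rank}\partial\le\operatorname{rank}r$. By Serre duality, the transpose of $\partial$ is the restriction
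$$
H^{n-1}(M,\mathcal O_M)\to H^{n-1}(Z,\mathcal O_Z).
$$
Its source consists of the classes $\bar\eta$ with $\eta\in H^0(M,\Omega_M^{n-1})$. If $r(\eta)=0$, then by Lemma 2.1 the class $\bar\eta$ restricts to zero in $H^{n-1}(Z;\mathbb C)$, and hence in $H^{n-1}(Z,\mathcal O_Z)$. The inequality follows. ∎

If a finite group acts on $M$ preserving $\sum m_GG$, both maps are equivariant. The proposition then holds for each isotypic part.

We also use Deligne's theorem [D1, 3.2.13]: a non-zero section of $\omega_M(Z)$ has a non-zero class in $H^n(M\setminus Z;\mathbb C)$.

## 3. Spectra at infinity and logarithmic forms

Choose a smooth projective compactification $W$ of $\mathbb C^n$, with snc boundary $D_W$, such that $f$ extends to a morphism $W\to\mathbb P^1$. Let $\Pi$ be the pole divisor of $f$.

**Theorem 3.1** (Esnault–Sabbah–Yu [ESY], Qin–Zhang [QZ]). *For $0\le\alpha<1$ we have*
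$$
\sum_{\beta\le\alpha}\nu_\beta=\dim H^0\bigl(W,\omega_W(D_W+\lfloor\alpha\Pi\rfloor)\bigr).
$$

Indeed, by [ESY, Theorem 1.2.2] the space on the right is the step $F^{n-\alpha}$ of the irregular Hodge filtration on $H^n_{\rm dR}(\mathbb C^n,d+df)$. By [QZ, Theorem 1.1.1] the irregular Hodge numbers are the limit Hodge numbers of $H^n(\mathbb C^n,X_R)\simeq H^{n-1}(X_R)$. Neither result requires tameness. Theorem 3.1 is the only property of the spectrum used in our proofs.

For a divisorial valuation $v$ of $\mathbb C(x_1,\dots,x_n)$, possibly centered at infinity, set $a(v)=1+\mathrm{ord}_v(dx)$, where $dx=dx_1\wedge\dots\wedge dx_n$. Define spaces of polynomials
$$
\begin{aligned}
\mathcal F_\alpha&=\{u\in\mathbb C[x]\mid a(v)+v(u)\ge\alpha\min(v(f),0)\text{ for all }v\},\\
\mathcal L_\alpha&=\{u\in\mathbb C[x]\mid a(v)+v(u)\ge\alpha\, v(f)\text{ for all }v\}.
\end{aligned}
$$
They do not depend on the choice of polynomial coordinates, and $\mathcal L_\alpha\subset\mathcal F_\alpha$ for $\alpha\ge0$.

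The form $u\,dx$ lies in the space of Theorem 3.1 exactly when $\operatorname{div}(u\,dx)+D_W+\alpha\Pi\ge0$. The pair $(W,D_W)$ is log canonical and $v(\Pi)=-\min(v(f),0)$, so this condition is equivalent to $u\in\mathcal F_\alpha$. Thus
$$
\sum_{\beta\le\alpha}\nu_\beta=\dim\mathcal F_\alpha\qquad(0\le\alpha<1). \tag{3.1}
$$

We next interpret $\mathcal L_c$ on a cyclic covering. In view of Theorem 5.4 we allow a more general ambient variety.

**Setting 3.2.** Let $Y$ be a normal affine variety of dimension $n\ge2$, with a nowhere vanishing regular $n$-form $\varpi$ on $Y_{\rm reg}$. Put $a(v)=1+\mathrm{ord}_v(\varpi)$. Let $0\ne f\in\mathcal O(Y)$, let $X=f^{-1}(0)$, and let $c=k/N$ with integers $0<k<N$. Let $p\in Y$ be a point with the following property.

> $(*)$ Every divisorial valuation $v$ whose center contains $p$ satisfies $a(v)\ge c\,v(f)$. Equality holds for some such $v$, and only for $v$ with center $\{p\}$.

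For $Y=\mathbb C^n$ and $\varpi=dx$, an isolated log canonical center of threshold $c$ satisfies $(*)$. This follows from the valuative formula for the threshold.

Put $U=Y_{\rm reg}\setminus X$. Let $V$ be a connected component of the unramified covering $\{s^N=f\}$ of $U$, and let $\Lambda\subset\mu_N$ be its Galois group. The form
$$
\Omega=\varpi/s^k
$$
is regular and nowhere zero on $V$, and $\Lambda$ acts on it by a character $\chi$. We call a differential form a *$\chi$-form* if $\Lambda$ acts on it by $\chi$. The rational $\chi$-forms of degree $n$ are the forms $u\Omega$ with $u\in\mathbb C(Y)$.

Take a projective closure $\overline Y$ of $Y$, normalize it in $\mathbb C(V)$, and resolve equivariantly. This gives a smooth projective $\Lambda$-variety $M\supset V$ with snc boundary $D$, and a morphism $\pi\colon M\to\overline Y$. If a divisorial valuation $w$ of $\mathbb C(V)$ lies over $v$ with ramification index $e$, then
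$$
1+\mathrm{ord}_w(u\Omega)=e\bigl(a(v)+v(u)-c\,v(f)\bigr). \tag{3.2}
$$

We decompose the boundary into three $\Lambda$-stable parts,
$$
D=S+P+Q .
$$
Here $S$ consists of the polar components of $\Omega$ which meet $\pi^{-1}(p)$, and $P$ of the other polar components. The divisor $Q$ consists of the components along which $\Omega$ has no pole.

By $(*)$ and (3.2), the divisor $S$ lies in $\pi^{-1}(p)$ and the poles along it are simple. In particular $S\cap P=\emptyset$. Also $S\neq\emptyset$: otherwise $\Omega$ would be regular near $\pi^{-1}(p)$, and equality could not occur in $(*)$. The residue of $\Omega$ along $S$ is therefore a section
$$
\rho\in H^0(\omega_S),
$$
whose components $\rho_E$ $(E\subset S)$ are all non-zero. For $u\in\mathcal O(Y)$ we have
$$
\mathrm{Res}_E(u\Omega)=u(p)\rho_E\qquad(E\subset S). \tag{3.3}
$$

For the rest of this section let $Y=\mathbb C^n$. Let $D_0$ and $D_\infty$ be the reduced zero and pole divisors of $s$ on $M$. Thus $S\le D_0$. Let $L$ be the space of $\chi$-forms in $H^0(\omega_M(D))$.

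**Lemma 3.3.** *If $u\Omega\in L$, then $u\in\mathcal L_c$. If in addition $u\Omega$ has no pole along $D_0$ (resp. $D_\infty$), then $u\in\mathcal L_{c+\varepsilon}$ (resp. $u\in\mathcal L_{c-\varepsilon}$) for all small $\varepsilon>0$.*

*Proof.* We have $\operatorname{div}(u\Omega)+D\ge\delta\operatorname{div}(f)$ with $\delta=0$, $\varepsilon$, $-\varepsilon$ in the three cases. Since $(M,D)$ is log canonical, (3.2) gives $a(v)+v(u)\ge(c+\delta)v(f)$ for all $v$.

It remains to see that $u$ is a polynomial. It is regular on $U$. Along a component of $X$ we have $1+v(u)\ge c\,v(f)>0$, so it has no pole there either. ∎

Put $\theta=ds/s$. If $\eta$ is a holomorphic $\chi$-form of degree $n-1$ on $M$, then
$$
\theta\wedge\eta\in L,\qquad \mathrm{Res}_G(\theta\wedge\eta)=\mathrm{ord}_G(s)\,\eta|_G\quad(G\subset D). \tag{3.4}
$$

**Proposition 3.4.** *Let $p_1,\dots,p_l\in X$ be distinct isolated log canonical centers with the same threshold $c$. Then the map*
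$$
L\to\mathbb C^l,\qquad u\Omega\mapsto(u(p_1),\dots,u(p_l))
$$
*is surjective. In particular $\sum_{\beta\le c}\nu_\beta\ge l$.*

*Proof.* Let $\rho_j\in H^0(\omega_{D_0})$ be the residue of $\Omega$ over $p_j$, extended by zero. Apply Proposition 2.3 to $Z=D_0$ with $m_G=\mathrm{ord}_G(s)$. We obtain $\chi$-forms $\omega$ and $\eta$ with $\rho_j=\mathrm{Res}\,\omega+r(\eta)$.

By (3.4), the form $\omega+\theta\wedge\eta=u_j\Omega$ belongs to $L$ and has residue $\rho_j$ along $D_0$. By (3.3), $u_j(p_i)=\delta_{ij}$. The last assertion follows from Lemma 3.3 and (3.1). ∎

## 4. Euler vector fields from holomorphic forms

We work in Setting 3.2. The following criterion asks for a holomorphic form whose restriction to the boundary is supported on the poles of $\Omega$.

**Theorem 4.1.** *Assume that there is a holomorphic $\chi$-form $\eta$ of degree $n-1$ on $M$ such that*
$$
\eta|_E=\rho_E\quad(E\subset S),\qquad \eta|_G=0\quad(G\subset Q). \tag{4.1}
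$$
*Then $A=\mathcal O(Y)$ has a grading $A=\bigoplus_{j\ge0}A_j$ such that $A_0=\mathbb C$, the ideal $\bigoplus_{j>0}A_j$ is the maximal ideal $\mathfrak m$ of $p$, and $f$ is homogeneous. If $Y$ is smooth at $p$, then $A$ is a polynomial ring in $n$ homogeneous elements.*

*Proof.* Define a vector field $\xi$ on $V$ by $\iota_\xi\Omega=\eta$. It is regular and $\Lambda$-invariant, so it descends to $U$.

**(Step 1)** *The field $\xi$ is a derivation of $A$, and $\xi f\in fA$.*

Let $H$ be a component of $X$, and choose $G\subset D$ dominating $H$. At a general point of $G$ the map $\pi$ has the form $(z_1,\dots,z_n)\mapsto(z_1^e,z_2,\dots,z_n)$. Thus $\pi^*\Omega^{n-1}_Y(\log H)=\Omega_M^{n-1}(\log G)$ there.

The section $\pi^*(\iota_\xi\varpi)=s^k\eta$ of this bundle vanishes along $G$. Hence $\iota_\xi\varpi$ lies in $\Omega_Y^{n-1}(\log H)(-H)$ at the generic point of $H$. This says that $\xi$ is regular and tangent to $H$ there. Since $Y$ is normal, the claim follows.

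**(Step 2)** *We determine the behavior of $\xi$ along $S$ and $P$.*

Let $z$ be a local equation of $G\subset S+P$ at a general point. Since $\Omega$ has a pole along $G$ and $\eta$ does not, we can write $\xi=z\xi'$ with $\xi'$ regular. If $g=z^jg_0$ and $\mathrm{ord}_G(g_0)=0$, then
$$
\xi g=j\,\xi'(z)\,g+z^{j+1}\xi'(g_0).
$$
In particular,
$$
\mathrm{ord}_G(\xi g)\ge\mathrm{ord}_G(g)\qquad(G\subset P). \tag{4.2}
$$

Fix one component $E\subset S$ for the rest of the proof. Along $E$ we have $\eta=\iota_{\xi'}(z\Omega)$, so $\eta|_E=\xi'(z)\rho_E$. By (4.1), $\xi'(z)=1$ on $E$. Therefore
$$
\mathrm{ord}_E(\xi g-jg)>j\qquad\text{whenever }\mathrm{ord}_E(g)=j. \tag{4.3}
$$

**(Step 3)** *The derivation $\xi$ is locally finite on $A$.*

For $d\ge0$ set
$$
A(d)=\{g\in A\mid \mathrm{ord}_G(g)\ge-d\text{ for all }G\subset P\}.
$$
These subspaces exhaust $A$, and they are $\xi$-stable by (4.2).

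Let $0\ne g\in A(d)$ and consider the sum (2.1). The components of $Q$ contribute zero, by (4.1). The components of $S$ and the divisors meeting $V$ contribute non-negative terms. Hence
$$
\mathrm{ord}_E(g)\,\|\eta\|_E^2\le d\sum_{G\subset P}\|\eta\|^2_G .
$$
As $\|\eta\|_E^2>0$, the function $\mathrm{ord}_E$ is bounded on $A(d)\setminus\{0\}$. On the other hand $\mathrm{ord}_E\ge j$ on $\mathfrak m^j$, because $\pi(E)=\{p\}$. So $A(d)$ injects into $A/\mathfrak m^j$ for large $j$, and it is finite dimensional.

**(Step 4)** *We construct the grading.*

By Step 3, $A$ is the direct sum of the generalized eigenspaces $A_\lambda$ of $\xi$. Let $0\neq g\in A_\lambda$ and $j=\mathrm{ord}_E(g)$. If $\lambda\ne j$, then (4.3) shows that $(\xi-\lambda)^bg$ has order $j$ for every $b$. This is impossible, since it vanishes for large $b$.

Thus $\lambda$ is a non-negative integer, and every non-zero element of $A_\lambda$ has order exactly $\lambda$ along $E$. The element $(\xi-\lambda)g\in A_\lambda$ has larger order by (4.3), so it is zero. Hence $\xi$ is semisimple, and its eigenspaces form a grading of $A$.

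Elements of $A_j$ with $j>0$ vanish on $E$, so they lie in $\mathfrak m$. If $g\in A_0$, then $g-g(p)\in A_0$ vanishes on $E$, so it is zero. Thus $A_0=\mathbb C$ and $\bigoplus_{j>0}A_j=\mathfrak m$.

By Step 1 we have $\xi f=uf$ for some $u\in A$. Comparing the components of highest degree in the domain $A$ shows that $u$ is constant. So $f$ is homogeneous.

Finally, homogeneous lifts of a homogeneous basis of $\mathfrak m/\mathfrak m^2$ generate $A$. If $p$ is a smooth point there are $n$ of them, so they are algebraically independent. ∎

## 5. Characterizations of weighted homogeneous polynomials

Until Theorem 5.4 we take $Y=\mathbb C^n$, and $p$ is an isolated log canonical center of $f$ with threshold $c$.

**Theorem 5.1.** *If $f$ is not globally weighted homogeneous at $p$, then some non-zero form in $L$ has no pole along $D_0$, or has no pole along $D_\infty$. Consequently $\mathcal L_\alpha\neq0$ for all $\alpha$ in an interval of positive length with endpoint $c$.*

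*Proof.* The second assertion follows from the first by Lemma 3.3. For the first, assume the following:

- (a) no non-zero form in $L$ is regular along $D_\infty$;
- (b) no non-zero form in $L$ is regular along $D_0$.

By Theorem 4.1, it suffices to construct $\eta$ satisfying (4.1).

**(Step 1)** Apply Proposition 2.3 to $Z=D-D_\infty$. By (a), the map $r$ is onto the $\chi$-part of $H^0(\omega_{D-D_\infty})$. In particular $\rho$ is in its image, so each $\rho_E$ is holomorphic on $E$.

**(Step 2)** Apply Proposition 2.3 to $Z=S+Q$. We obtain $\chi$-forms $\omega=u\Omega\in H^0(\omega_M(S+Q))$ and $\eta$ such that
$$
\rho=\mathrm{Res}\,\omega+r(\eta)\quad\text{in }H^0(\omega_{S+Q}). \tag{5.1}
$$
By Lemma 3.3, $u$ is a polynomial. By (5.1) and Step 1, every residue $\mathrm{Res}_G\,\omega$ is holomorphic on $G$.

**(Step 3)** We claim that $u(p)=0$. By the surjectivity in Step 1, there is a holomorphic $\chi$-form $\eta'$ with
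$$
\eta'|_G=\frac{\mathrm{Res}_G\,\omega}{\mathrm{ord}_G(s)}\quad(G\subset D_0),\qquad \eta'|_G=0\quad(G\subset D-D_0-D_\infty).
$$
By (3.4), the form $\omega-\theta\wedge\eta'\in L$ has no pole along $D_0$. So (b) gives
$$
\omega=\theta\wedge\eta'.
$$

Let $G\subset P$. If $\mathrm{ord}_G(s)=0$, then $\eta'|_G=0$ by construction. Otherwise $\mathrm{ord}_G(s)\,\eta'|_G=\mathrm{Res}_G\,\omega=0$, because $\omega$ has no pole along $P$. Thus $\eta'$ restricts to zero on every component of $P$.

We may therefore apply Lemma 2.2 to $\Omega$ and $\eta'$, with $Z=P$. Using (3.3), we get
$$
0=\sum_{E\subset S}\int_E\rho_E\wedge\overline{\eta'}
=\overline{u(p)}\sum_{E\subset S}\frac1{\mathrm{ord}_E(s)}\int_E\rho_E\wedge\overline{\rho_E}.
$$
After multiplication by $i^{(n-1)^2}$, every term of the last sum is positive. This proves the claim.

**(Step 4)** By the claim, $\omega$ has no pole along $S$. So (5.1) gives $\eta|_E=\rho_E$ for $E\subset S$, and $\mathrm{Res}\,\omega+r(\eta)=0$ on $Q$. The sum in Proposition 2.3 for $Z=Q$ is direct, so $\eta|_G=0$ for all $G\subset Q$. Hence $\eta$ satisfies (4.1). ∎

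Theorem 1.1 consists of Proposition 3.4 and the next theorem in the case $l=1$.

**Theorem 5.2.** *Let $p=p_1,\dots,p_l\in X$ be distinct isolated log canonical centers with the same threshold $c$. Then*
$$
\mathrm{sp}_f^\infty(t)=l\,t^c+(\text{higher terms})
$$
*if and only if $l=1$ and $f$ is globally weighted homogeneous at $p$.*

*Proof.* Assume that the spectrum has this form. By (3.1), $\mathcal F_\alpha=0$ for $0\le\alpha<c$, and $\dim\mathcal F_c=l$.

The first property and Lemma 3.3 show that no non-zero form in $L$ is regular along $D_\infty$. The second gives $\dim L\le l$, so the surjection in Proposition 3.4 is bijective. A form $u\Omega\in L$ which is regular along $D_0$ has $u(p_j)=0$ for all $j$ by (3.3), and hence is zero. By Theorem 5.1, $f$ is globally weighted homogeneous at $p$.

The threshold is constant along the orbits of the resulting $\mathbb C^*$-action. So every isolated log canonical center is a fixed point, and $l=1$.

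Conversely, let $f$ be weighted homogeneous of degree $d$ in coordinates $y_i$ centered at $p$, with coprime positive integer weights $w_i$. Put $|w|=\sum w_i$. The monomial valuation with weights $w$ gives $c\le|w|/d$. The monomial valuation with weights $-w$ gives
$$
|w|+\deg_wu\le\alpha d\qquad(0\ne u\in\mathcal F_\alpha).
$$
Since $\mathcal F_c\ne0$ by Proposition 3.4, we get $c=|w|/d$. It follows that $\mathcal F_c=\mathbb C$ and $\mathcal F_\alpha=0$ for $\alpha<c$. Now apply (3.1). ∎

*Proof of Theorem 1.2.* For a primitive vector $w\in\mathbb Z^n$, let $v_w$ be the monomial valuation with $v_w(x_i)=w_i$. Then
$$
a(v_w)=\sum_i w_i,\qquad \min(v_w(f),0)=\min_{\gamma\in\Gamma_\infty(f)}\langle w,\gamma\rangle .
$$
Letting $w$ vary, we see that every exponent $b$ of a polynomial in $\mathcal F_\alpha$ satisfies $b+(1,\dots,1)\in\alpha\Gamma_\infty(f)$. By (3.1),
$$
\sum_{\beta\le\alpha}\nu_\beta\le\#\bigl(\alpha\Gamma_\infty(f)\cap\mathbb Z^n_{>0}\bigr)\qquad(0\le\alpha<1). \tag{5.2}
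$$
Both assertions now follow from Theorem 1.1. ∎

If $f$ is convenient and non-degenerate at infinity, the formula for the spectrum in [MT, Section 5] shows that (5.2) is an equality. In that case the condition in Theorem 1.2 is also necessary.

*Proof of Corollary 1.3.* The three properties are classical for weighted homogeneous polynomials. Assume that $f$ is not globally weighted homogeneous at $p$. We show that each of them fails.

Let $\mathbb L_\lambda$ be the pull-back to $U=\mathbb C^n\setminus X$ of the rank one local system on $\mathbb C^*$ with monodromy $\lambda$. By Theorem 5.1, there are infinitely many rational numbers $\alpha=k'/N'\in(0,1)$ with $\mathcal L_\alpha\ne0$. For $0\ne u\in\mathcal L_\alpha$, the form $u\,dx/s^{k'}$ on the covering $\{s^{N'}=f\}$ of $U$ is logarithmic, by the computation (3.2). Its cohomology class is non-zero by Deligne's theorem, and it is an eigenvector of the deck transformations. Hence
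$$
H^n(U;\mathbb L_\lambda)\neq0\quad\text{for infinitely many }\lambda. \tag{5.3}
$$
By duality the same holds in homology.

For $b\in B_f\cup\{0\}$, let $T_b$ be the preimage of a small closed disc around $b$. Let $F_b$ be the fiber over a boundary point of this disc. Excision gives, as in [Br] and [NN],
$$
H_{n-1}(X_R)\simeq\bigoplus_bH_n(T_b,F_b),\qquad 
H_n(U,T_0\setminus X;\mathbb L_\lambda)\simeq\bigoplus_{b\ne0}H_n(T_b,F_b).
$$
By the Wang sequence, $H_*(T_0\setminus X;\mathbb L_\lambda)=0$ for all but finitely many $\lambda$. So (5.3) implies $H_n(T_b,F_b)\neq0$ for some $b\ne0$, and (1) fails.

Suppose that $p$ is an isolated singular point, with Milnor ball $B$. Then $f$ is a trivial fibration on $T_0\cap\partial B$. By excision, $H_n(T_0\cap B,F_0\cap B)\simeq\mathbb C^{\mu_p}$ is a direct summand of $H_n(T_0,F_0)$. Thus $\dim H_{n-1}(X_R)>\mu_p$, and (3) fails.

Finally, let $j\colon U\to\mathbb C^n$ be the inclusion. The Milnor monodromies of $f$ along $X$ have only finitely many eigenvalues. So $j_!\mathbb L_\lambda\simeq Rj_*\mathbb L_\lambda$ for all but finitely many $\lambda$. By (5.3), $H^n(\mathbb C^n;j_!\mathbb L_\lambda)\ne0$ for infinitely many $\lambda$.

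These groups are computed by specializing a bounded complex of finite free $\mathbb C[\lambda^{\pm1}]$-modules. Their dimension is therefore upper semicontinuous in the Zariski topology of $\mathbb C^*$. Taking $\lambda=1$, we get $H^{n-1}(X)\simeq H^n(\mathbb C^n,X)\ne0$. So (2) fails. ∎

**Example 5.3.** For an isolated rational singularity one might try to replace $c$ by the smallest local spectral number. The resulting statement is false. Let
$$
f=x(x-1)y+(1-x)z^3+xz^2 .
$$
Its critical points are the origin, of type $A_2$ with spectrum $t^{4/3}+t^{5/3}$, and $(1,0,0)$, of type $A_1$. As it has two isolated critical points, $f$ is not weighted homogeneous with positive weights in any coordinates.

The fiber $X_R$ is the union of $(\mathbb C\setminus\{0,1\})\times\mathbb C$, three lines over $x=0$, and two lines over $x=1$. By the Gysin sequence, $H^2(X_R)$ is spanned by the classes of these five lines, with one relation for each of the two groups. The monodromy permutes each group cyclically. Hence
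$$
\mathrm{sp}_f^\infty(t)=t^{4/3}+t^{3/2}+t^{5/3},
$$
which has the same first term as the spectrum at the origin.

Similarly, $x(x-1)y$ on $\mathbb C^2$ has two nodes and spectrum at infinity $2t$. So Theorem 5.2 does not extend to isolated singular points with $c=1$.

We conclude with another application of Theorem 4.1. It applies, for example, to a contractible hypersurface of dimension at least two whose only singular point is log canonical and not rational. For $\mathbb Q$-acyclic surfaces, Palka [P] obtained the same conclusion for every non-quotient singularity.

**Theorem 5.4.** *Let $Y$ be a normal affine variety of dimension $n\ge2$ with trivial canonical sheaf and $H^n(Y;\mathbb C)=0$. Assume that $Y$ has exactly one singular point $p$, and that it is log canonical but not log terminal. Then $\mathcal O(Y)$ has a non-negative grading whose positive part is the ideal of $p$. In other words, $Y$ is a weighted cone with vertex $p$.*

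*Proof.* We use Setting 3.2 with $f=1$ and $s=1$, so that $V=Y\setminus\{p\}$. The boundary $D$ is the disjoint union of $D_p=\pi^{-1}(p)$ and $D'=\pi^{-1}(\overline Y\setminus Y)$.

We have $H^n(M\setminus D',D_p)\simeq H^n(Y,p)=0$. By duality, $H^n(M\setminus D_p,D')=0$ as well. The class in $H^n(M\setminus D')$ of a section of $\omega_M(D')=\Omega^n_M(\log D)(-D_p)$ comes from the first of these groups. So the section is zero by Deligne's theorem. The same argument applies with $D_p$ and $D'$ exchanged. Thus
$$
H^0(\omega_M(D'))=H^0(\omega_M(D_p))=0. \tag{5.4}
$$

By (5.4) and Proposition 2.3 for $Z=S$, each $\rho_E$ is holomorphic. Write $\rho=\mathrm{Res}\,\omega+r(\eta)$ on $S+Q$ as in (5.1). The residues of $\omega$ are then holomorphic. By normality $\omega=u\Omega$ with $u\in\mathcal O(Y)$, so $\omega$ has no pole along $D_p-S$.

By (5.4) and Proposition 2.3 for $Z=D'$, there is a holomorphic form $\eta'$ with $\eta'|_G=\mathrm{Res}_G\,\omega$ for all $G\subset D'$. It restricts to zero on $P$. Lemma 2.2 applied to $\Omega$ gives
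$$
\sum_{E\subset S}\int_E\rho_E\wedge\overline{\eta'}=0 .
$$
Now apply Lemma 2.2 to $\omega$, with $Z=\emptyset$. By (3.3) and the last equality, the total contribution of $S$ is zero. We are left with $\sum_{G\subset D'}\|\eta'\|_G^2=0$.

So $\omega$ has no pole along $D'$, and $\omega=0$ by (5.4). Hence $\eta$ satisfies (4.1), and Theorem 4.1 applies. ∎
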